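\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Positroids that require exponentially large prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every positroid is representable over all sufficiently large fields. We show that, among prime fields, ``sufficiently large'' can mean exponential in the size of the groundset, which is the worst possible order of growth. The examples are the matroids of generic band matrices: if $b \geq 25$ and an $n \times n$ matrix over $\F_p$ with $b+1$ nonzero diagonals has no vanishing minors beyond those forced by its shape, then $p > 2^{cn/b}$ for an absolute constant $c > 0$. The proof turns a large family of minors into the orbit of a point in a projective plane, and shows that this orbit grows exponentially by finding expander graphs of Margulis type inside any such matrix. We also prove an exponential bound for lattice path matroids, valid outside a sparse set of primes.
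\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $n$ and $b$, and let $A$ be a generic $n \times n$ matrix whose nonzero entries are in the positions $(i,j)$ with $0 \leq i-j \leq b$. The \emph{band matroid} $\B_{n,b}$ is the matroid of the $n \times 2n$ matrix $[I_n \mid A]$. For instance, $\B_{5,2}$ is the matroid of
\begin{equation*}
\begin{bmatrix}
1 & 0 & 0 & 0 & 0 & * & 0 & 0 & 0 & 0\\
0 & 1 & 0 & 0 & 0 & * & * & 0 & 0 & 0\\
0 & 0 & 1 & 0 & 0 & * & * & * & 0 & 0\\
0 & 0 & 0 & 1 & 0 & 0 & * & * & * & 0\\
0 & 0 & 0 & 0 & 1 & 0 & 0 & * & * & *
\end{bmatrix}.
\end{equation*}

Band matroids lie in the same two classes as the matroids studied by Pawlowski in \cite{pawlowski}. They are \emph{transversal}, since they come from generic matrices with prescribed zeros. They are also \emph{positroids} \cite{postnikov}, meaning that for a suitable order on the groundset they are represented by real matrices with no negative maximal minors. When $b \geq n-1$ the matrix $A$ is just lower triangular, and $\B_{n,b}$ is Ardila's Catalan matroid \cite{ardila} of rank $n+1$ with its loop and coloop removed.

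Transversal matroids and positroids are representable over every large enough field, and it is natural to ask how large the field has to be. A degree count shows that $2^N$ elements suffice for a groundset of size $N$. This can be far from the truth: if $A$ has no prescribed zeros, then a Cauchy matrix will do over any field with $2n$ elements.

The question has been studied mostly in coding theory, where a matrix whose only vanishing minors are those forced by its zeros is called \emph{superregular}. Triangular superregular matrices give optimal convolutional codes \cite{grs,hst} and tree codes \cite{pudlak}, and representations of lattice path matroids give hierarchical secret sharing schemes \cite{padro}. Gopi, Guruswami, and Yekhanin \cite{ggy} raise the question for a general pattern of zeros. As for lower bounds, Ardila gave a linear one for the Catalan matroid \cite{ardila}, and there are superlinear ones for local reconstruction codes \cite{ggy} and for convolutional codes with a maximum distance profile \cite{chen}. Exponential bounds are known for certain other matroids \cite{bfkm}, for grid codes in terms of the side length \cite{klr}, and for higher order MDS codes \cite{bdg}. We know of no earlier exponential bound for positroids. Our main result gives one over prime fields.

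\begin{thm} \label{thm:main}
Let $b \geq 25$ and let $p$ be a prime. If $\B_{n,b}$ is representable over $\F_p$, then
\begin{equation*}
p > 2^{\,n/(10^6 b)}.
\end{equation*}
\end{thm}

We have made no effort to optimize the constants. Since $\B_{n,b}$ is representable over $\F_p$ as soon as $p \geq 4^n$, the least prime that works is $2^{\Theta(n)}$ for each fixed $b \geq 25$. In particular, there is no analogue of the Cauchy matrices for band matrices over prime fields. The same order of growth then holds for the class of all positroids.

\begin{cor} \label{cor:all-positroids}
Let $P(N)$ be the least integer such that every positroid on $N$ elements is representable over some prime field of order at most $P(N)$. Then $P(N) = 2^{\Theta(N)}$.
\end{cor}

These examples are simple in other respects. The matrix $A$ has only $O(bn)$ nonzero entries, and over the rationals one can take them to be integers between $1$ and $2^b$, however large $n$ is. For that choice the minors of $A$ count tableaux, which gives the following consequence.

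\begin{cor} \label{cor:tableaux}
Fix $b \geq 25$. For every prime $p$ there is a skew shape with $O(b^2 \log p)$ boxes whose number of semistandard fillings with entries at most $b$ is a positive multiple of $p$.
\end{cor}

A shape with $m$ boxes has at most $b^m$ such fillings, so the dependence on $p$ here is optimal.

Theorem~\ref{thm:main} has two limitations. It does not cover fields of non-prime order, and it says nothing when $b$ is comparable to $n$. So it does not determine the smallest field of any kind over which $\B_{n,b}$ is representable, and it does not settle the question for the Catalan matroid.

In Section~\ref{sec:band} we check that $\B_{n,b}$ is a positroid, record the upper bounds, and deduce the two corollaries from Theorem~\ref{thm:main}. Section~\ref{sec:shears} proves an expansion property of the affine plane over $\F_p$, which is used in Section~\ref{sec:minors} to prove Theorem~\ref{thm:main}. In Section~\ref{sec:lattice-path} we obtain an exponential bound for lattice path matroids at almost all primes, and end with two conjectures.

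\section{Band matroids as positroids} \label{sec:band}

Write $[n]$ for $\{1, \ldots, n\}$.

\begin{defn}
A pair of subsets $I = \{i_1 < \cdots < i_r\}$ and $J = \{j_1 < \cdots < j_r\}$ of $[n]$ is \emph{$b$-admissible} if $0 \leq i_k - j_k \leq b$ for every $k$. An $n \times n$ matrix is \emph{$b$-superregular} if its minor in rows $I$ and columns $J$ is nonzero exactly when $(I,J)$ is $b$-admissible.
\end{defn}

\begin{lem} \label{lem:superregular}
$\B_{n,b}$ is representable over a field $F$ if and only if there is an $n \times n$ $b$-superregular matrix over $F$.
\end{lem}

\begin{proof}
The generic matrix $A$ is $b$-superregular. Indeed, if $(I,J)$ is admissible, then the diagonal term of the minor is a nonzero monomial. If $i_k < j_k$ or $i_k > j_k + b$, then the submatrix has a zero block whose two side lengths add up to $r+1$, so it is singular. Now any representation of $\B_{n,b}$ can be row reduced to the form $[I_n \mid A']$, and the maximal minors of this matrix are the minors of $A'$ up to sign.
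\end{proof}

\begin{lem} \label{lem:binomial}
The $n \times n$ integer matrix $T$ with entries $T_{ij} = \binom{b}{i-j}$ is $b$-superregular and has no negative minors. Consequently $\B_{n,b}$ is a positroid.
\end{lem}

\begin{proof}
We have $T = U^b$, where $U$ has $1$'s on the diagonal and subdiagonal and $0$'s elsewhere. A minor of $U$ is $1$ for a $1$-admissible pair and $0$ otherwise. By the Cauchy--Binet formula, the $(I,J)$ minor of $T$ counts sequences of $r$-sets $J = K_0, K_1, \ldots, K_b = I$ in which each $(K_m, K_{m-1})$ is $1$-admissible. Such a sequence can only exist if $(I,J)$ is $b$-admissible, and in that case $K_m = \{\min(j_k+m, i_k) : k \in [r]\}$ is one. The last claim is the standard passage from a totally nonnegative matrix to a positroid \cite[\S 3]{postnikov}.
\end{proof}

\begin{ex}
Some lower bound on $b$ is needed in Theorem~\ref{thm:main}. For $b = 2$, an admissible minor of $T$ factors into entries of $T$ and determinants of $k \times k$ tridiagonal matrices with diagonals $1,2,1$, where $k < n$. Such a determinant is $k+1$, so $\B_{n,2}$ is representable over $\F_p$ for every $p > n$.
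\end{ex}

The upper bound is well known, and we recall the argument.

\begin{lem} \label{lem:upper}
A positroid on $N$ elements is representable over any field with at least $2^N$ elements.
\end{lem}

\begin{proof}
A positroid is the matroid of a matrix of signed path sums in an acyclic planar network \cite[\S\S 4--6]{postnikov}. Give the edges indeterminate weights. By the Lindstr\"om--Gessel--Viennot lemma, each maximal minor is, up to sign, a sum of distinct squarefree monomials, and the sum is empty exactly for the non-bases. The product of the nonzero minors is therefore a nonzero polynomial over every field, of degree less than $2^N$ in each variable. It takes a nonzero value over any field with at least $2^N$ elements.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:all-positroids} and \ref{cor:tableaux}, given Theorem~\ref{thm:main}]
Lemma~\ref{lem:upper} and Bertrand's postulate give $P(N) \leq 2^{N+1}$. For the lower bound take $\B_{\lfloor N/2 \rfloor, 25}$, with a loop added if $N$ is odd.

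Next take $n = \lceil 10^6 b \log_2 p \rceil$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:superregular}, some admissible minor of $T$ is divisible by $p$, and by Lemma~\ref{lem:binomial} it is positive. Since $\binom{b}{k}$ is the value of the $k$th elementary symmetric polynomial at $b$ ones, the dual Jacobi--Trudi identity identifies this minor with the number of semistandard fillings of a skew shape with column lengths $i_k - j_k$. The shape has at most $bn$ boxes.
\end{proof}

\section{Expansion for two shears and a translation} \label{sec:shears}

\begin{thm} \label{thm:shears}
Let $p$ be an odd prime and let $\alpha, \beta, \gamma \in \F_p$ be nonzero. For any $X \subseteq \F_p^2$, at least one of the maps
\begin{equation*}
\sigma_1(x,y) = (x + \alpha y, y), \qquad \sigma_2(x,y) = (x, y + \beta x), \qquad \tau(x,y) = (x + \gamma, y),
\end{equation*}
call it $g$, satisfies
\begin{equation*}
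\#(gX \setminus X) \geq \frac{1}{7200}\, \#X \left(1 - \frac{\#X}{p^2}\right).
\end{equation*}
\end{thm}

For $\alpha = \beta = \gamma = 1$ this is essentially the expander construction of Margulis \cite{margulis} and Gabber and Galil \cite{gabber-galil}. We will have no control over $\alpha$, $\beta$, and $\gamma$, so we need a constant that does not depend on them. Lindenstrauss and Varj\'u \cite{lindenstrauss-varju} bound the spectral gap of a set of affine maps in terms of the gap of its linear parts in $\SL_2(\F_p)$, but the uniform bounds available for the latter exclude some primes \cite{breuillard-gamburd, becker-breuillard}.

The proof follows the Fourier method of Gabber and Galil and of Burger \cite{burger}. We measure a frequency by the first power of a certain element that makes it large, which adapts the valuation used by Shalom for polynomial rings \cite{shalom}.

For $a \in \F_p$, let $\|a\|$ be the distance from $a/p$ to the nearest integer. This function is subadditive, and $\|ja\| = j\|a\|$ for a positive integer $j$ whenever $j\|a\| \leq 1/2$. Set $\delta = 1/48$.

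\begin{lem} \label{lem:separate}
If $\|2\theta\| \geq \delta$, then there is $m \in \{1,6\}$ with $\|m\theta\| \geq 2\delta$ and $\|2m\theta\| \geq 2\delta$.
\end{lem}

\begin{proof}
If $\|2\theta\| \geq 4\delta$, then $\|\theta\| \geq 2\delta$ and $m = 1$ works. Otherwise $6\|2\theta\| < 1/2$, so $\|6\theta\| = 3\|2\theta\|$ and $\|12\theta\| = 6\|2\theta\|$, and $m = 6$ works.
\end{proof}

Fix a nonzero $w \in \F_p$, and for $a \in \F_p$ define
\begin{equation*}
\nu(a) = \min\{k \geq 0 : \|w^k a\| \geq \delta\} \qquad \text{and} \qquad R(a) = \max_{k \geq 0} \|w^k a\|,
\end{equation*}
with $\nu(a) = \infty$ if $R(a) < \delta$. The function $R$ is subadditive and vanishes only at $0$. Also $R(wa) = R(a)$, because $w$ has finite multiplicative order. The nonzero pairs $(\xi, \eta) \in \F_p^2$ fall into three sets:
\begin{itemize}
\item $E_0$, where $\nu(\xi) = 0$;
\item $E_1$, where $\nu(\eta) < \nu(\xi)$, or else $\nu(\xi) = \nu(\eta) = \infty$ and $R(\xi) \leq R(\eta)$;
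\item $E_2$, where $1 \leq \nu(\xi) < \infty$ and $\nu(\xi) \leq \nu(\eta)$, or else $\nu(\xi) = \nu(\eta) = \infty$ and $R(\eta) < R(\xi)$.
\end{itemize}

\begin{lem} \label{lem:three-translates} \hfill
\begin{enumerate}[(a)]
\item Fix $\eta$ and let $S = \{\xi : (\xi,\eta) \in E_1\}$. For some $m \in \{1,6\}$, the sets $S$, $S + m\eta/2$, and $S + m\eta$ are pairwise disjoint.
\item Fix $\xi$ and let $S = \{\eta : (\xi,\eta) \in E_2\}$. For some $m \in \{1,6\}$, the sets $S$, $S + mw\xi/2$, and $S + mw\xi$ are pairwise disjoint.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $S$ is nonempty. In each part we must show that neither of the two shifts is a difference of elements of $S$.

(a) Suppose $k = \nu(\eta)$ is finite. Any difference $z$ of elements of $S$ has $\|w^k z\| < 2\delta$. Lemma~\ref{lem:separate} applied to $\theta = w^k\eta/2$ gives the required $m$. Suppose instead $\nu(\eta) = \infty$. Then $\eta \neq 0$ since $S$ is nonempty, and any difference $z$ has $R(z) \leq 2R(\eta)$. As $0 < R(\eta) < \delta$, we have $R(3\eta) = 3R(\eta)$ and $R(6\eta) = 6R(\eta)$, so $m = 6$ works.

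(b) Suppose $k = \nu(\xi)$ is finite, so $k \geq 1$. Any difference $z$ has $\|w^{k-1}z\| < 2\delta$, and we apply Lemma~\ref{lem:separate} to $\theta = w^{k-1} \cdot w\xi/2$. If $\nu(\xi) = \infty$, then $m = 6$ works as in (a), because $R(w\xi) = R(\xi) > 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shears}]
Put $w = 4\alpha\beta$. After the substitution $(x,y) \mapsto (\gamma x, 2\beta\gamma y)$ we may assume that $\gamma = 1$, $\beta = 1/2$, and $\alpha = w/2$. We may also assume $0 < \#X < p^2$.

Let $f \in \ell^2(\F_p^2)$ be the unit vector obtained by subtracting the mean from the indicator function of $X$ and rescaling. For any permutation $g$ of $\F_p^2$,
\begin{equation*}
\|f \circ g - f\|_2^2 = \frac{2\,\#(gX \setminus X)}{\#X\,(1 - \#X/p^2)}.
\end{equation*}
Let $\kappa$ be the largest value of $\|f \circ g - f\|_2$ for $g \in \{\sigma_1, \sigma_2, \tau\}$. It suffices to show that $\kappa > 1/60$.

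Expand $f$ in the orthonormal basis of functions $p^{-1}e^{2\pi i(\xi x + \eta y)/p}$, and let $\mu(\xi,\eta)$ be the squared absolute value of the coefficient. Then $\mu$ is a probability measure on $\F_p^2 \setminus \{0\} = E_0 \cup E_1 \cup E_2$. Since $|e^{2\pi i \xi/p} - 1| \geq 4\|\xi\|$, the map $\tau$ gives $\kappa^2 \geq 16\delta^2\mu(E_0)$, that is,
\begin{equation*}
\mu(E_0) \leq 144\kappa^2.
\end{equation*}

Composition with $\sigma_2$ permutes the basis according to $\phi(\xi,\eta) = (\xi + \eta/2, \eta)$. By the Cauchy--Schwarz inequality, the measures attached to two unit vectors $f$ and $f'$ differ on any set by at most $\|f - f'\|_2$. Hence $\mu(\phi^j E) \geq \mu(E) - j\kappa$ for every set $E$ and every $j \geq 0$.

For each $\eta$ choose $m$ as in Lemma~\ref{lem:three-translates}(a), and split $E_1$ accordingly into two sets $E^{(1)}$ and $E^{(6)}$. The map $\phi$ preserves $\eta$, so the six sets $E^{(m)}$, $\phi^m E^{(m)}$, $\phi^{2m}E^{(m)}$ for $m \in \{1,6\}$ are pairwise disjoint. Therefore $1 \geq 3\mu(E_1) - (1+2+6+12)\kappa$, and
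\begin{equation*}
\mu(E_1) \leq \tfrac{1}{3} + 7\kappa.
\end{equation*}
Composition with $\sigma_1$ permutes the basis according to $(\xi,\eta) \mapsto (\xi, \eta + w\xi/2)$, so Lemma~\ref{lem:three-translates}(b) gives the same bound for $\mu(E_2)$. Adding the three bounds, we get $1/3 \leq 14\kappa + 144\kappa^2$. This fails for $\kappa \leq 1/60$.
\end{proof}

\section{The minors of a band matrix} \label{sec:minors}

Throughout this section $b \geq 25$, and $A$ is an $n \times n$ $b$-superregular matrix over $\F_p$. We will read submatrices of $A$ as linear recurrences of order three. Changing one row or column of the submatrix acts on the solutions by a linear map, and the nonvanishing of minors keeps the images of one particular solution off certain lines. Commutators of these maps will turn out to be the shears and translations of Theorem~\ref{thm:shears}.

Set $L = \lfloor (b-4)/3 \rfloor$, so that $L \geq 7$ and $3L+4 \leq b < 4L$. Let $M$ be a positive integer such that $N = 6M+2$ satisfies $NL + 5 \leq n$. For $0 \leq s,t \leq N$ and $i,j \in \{0,1,2\}$, we refer to row $tL+i+3$ of $A$ as \emph{row $(t,i)$}, and to column $sL+j+1$ as \emph{column $(s,j)$}. We say that these belong to \emph{blocks} $t$ and $s$, and write $a(t,i;s,j)$ for the entry where they meet. The difference of the two indices lies between $(t-s)L$ and $(t-s)L+4$, so it is in $[0,b]$ exactly when $0 \leq t-s \leq 3$. This gives the only property of $A$ that we need:
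\begin{equation} \label{eq:blocks}
\parbox{0.82\textwidth}{a minor with rows in blocks $t_1 \leq \cdots \leq t_r$ and columns in blocks $s_1 \leq \cdots \leq s_r$ is nonzero if and only if $0 \leq t_k - s_k \leq 3$ for all $k$.}
\end{equation}
In particular $A$ has an invertible $2 \times 2$ submatrix with no zero entries, so $p$ is odd.

\begin{defn}
A \emph{selection} is a choice of one row $(t,i_t)$ and one column $(s,j_s)$ from each block. A \emph{solution} of the selection is a sequence $y = (y_0, \ldots, y_N)$ in $\F_p$ satisfying
\begin{equation} \label{eq:recurrence}
\sum_{s=t-3}^{t} a(t,i_t;s,j_s)\, y_s = 0 \qquad \text{for $3 \leq t \leq N$}.
\end{equation}
The \emph{standard selection} has $i_t = j_s = 0$ for all $s$ and $t$, and $V$ denotes its space of solutions.
\end{defn}

All the coefficients in \eqref{eq:recurrence} are nonzero. So the solutions of any selection form a three-dimensional space, on which any three consecutive terms are coordinates. For $2 \leq t \leq N$, let $v^t \in V$ be the solution whose terms in positions $t-2$, $t-1$, $t$ are $0$, $0$, $1$.

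\begin{lem} \label{lem:nonzero}
If a solution $y$ of some selection begins $0,0,1$, then $y_r \neq 0$ for all $r \geq 2$.
\end{lem}

\begin{proof}
Suppose $y_r = 0$ with $r \geq 3$. Then the nonzero vector $(y_2, \ldots, y_{r-1})$ is in the kernel of the square matrix formed by the selected rows in blocks $3, \ldots, r$ and the selected columns in blocks $2, \ldots, r-1$. This contradicts \eqref{eq:blocks}.
\end{proof}

For $m \in [M]$, put $t_m = 6m-1$.

\begin{defn}
A \emph{move at stage $m$} changes the standard selection in a single place. It either selects a row $(t,i)$ with $t \in \{t_m, t_m+1\}$ and $i \in \{1,2\}$, or selects a column $(s,j)$ with $s \in \{t_m-2, t_m-1, t_m\}$ and $j \in \{1,2\}$.

Given such a move and $x \in V$, let $y$ be the solution of the new selection that agrees with $x$ in positions $6m-6$, $6m-5$, $6m-4$. Let $x' \in V$ agree with $y$ in positions $6m$, $6m+1$, $6m+2$. The invertible linear map $x \mapsto x'$ is the \emph{transfer map} of the move. We write $g_{t,i}$ and $h_{s,j}$ for the transfer maps of row and column moves. The set $S_m \subseteq \GL(V)$ consists of the transfer maps at stage $m$ together with the identity.
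\end{defn}

\begin{lem} \label{lem:orbit}
Let $m \in [M]$, and let $x = g_{m-1} \cdots g_1 v^2$ with $g_k \in S_k$ for each $k$. Then $x_{t_m-2}$, $x_{t_m-1}$, and $x_{t_m}$ are all nonzero.
\end{lem}

\begin{proof}
Make the moves corresponding to $g_1, \ldots, g_{m-1}$ simultaneously, where the identity corresponds to no move. Let $y$ be the solution of the resulting selection that begins $0,0,1$. The terms $y_{6k}, y_{6k+1}, y_{6k+2}$ are computed from $y_{6k-6}, y_{6k-5}, y_{6k-4}$ by the equations \eqref{eq:recurrence} with $6k-3 \leq t \leq 6k+2$, and the only move that affects these equations is the one at stage $k$. By induction on $k$, the sequence $y$ agrees with $g_k \cdots g_1 v^2$ in positions $6k$, $6k+1$, $6k+2$. No move affects the equations with $t \geq 6m-3$, so $y_r = x_r$ for all $r \geq 6m-6$. Now apply Lemma~\ref{lem:nonzero}.
\end{proof}

Next we describe the transfer maps.

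\begin{lem} \label{lem:transfer} \hfill
\begin{enumerate}[(a)]
\item We have $g_{t,i}(x) = x - \lambda_{t,i}(x)\, v^t$, where $\lambda_{t,1}$ and $\lambda_{t,2}$ are linearly independent linear forms on $V$.
\item We have $h_{s,j}(x) = x + x_s\, c_{s,j}$, where $c_{s,1}$ and $c_{s,2}$ are linearly independent vectors in $V$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Define
\begin{equation*}
\lambda_{t,i}(x) = \frac{1}{a(t,i;t,0)} \sum_{s=t-3}^t a(t,i;s,0)\, x_s,
\end{equation*}
and put $x' = x - \lambda_{t,i}(x)v^t$. The sequences $x$ and $x'$ agree in positions $t-2$ and $t-1$, so there is a sequence $y$ that agrees with $x$ up to position $t-1$ and with $x'$ from position $t-2$ on. It satisfies the standard equations other than the $t$th. It satisfies the equation of row $(t,i)$ because $y_t = x_t - \lambda_{t,i}(x)$. Thus $g_{t,i}(x) = x'$.

Reading off positions $t-3, \ldots, t$ identifies $V$ with the hyperplane in $\F_p^4$ defined by row $(t,0)$. By \eqref{eq:blocks}, the three rows of block $t$ are linearly independent on the standard columns in these four blocks. Hence $\lambda_{t,1}$ and $\lambda_{t,2}$ are independent on $V$.

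(b) If $x_s = 0$, then $x$ is also a solution of the new selection, so $h_{s,j}(x) = x$. This shows that $h_{s,j}$ has the stated form for some $c_{s,j} \in V$.

Fix $x \in V$ with $x_s = 1$. For $j \in \{0,1,2\}$, let $y^j$ be the solution that begins like $x$ for the selection using column $(s,j)$ and otherwise standard, so $y^0 = x$. For $j \in \{1,2\}$, only the equations $s, \ldots, s+3$ are changed. So $y^j$ agrees with $x$ before position $s$, and with $x + c_{s,j}$ after position $s$. Equation $s$ gives $y^j_s = a(s,0;s,0)/a(s,0;s,j) \neq 0$.

Regard $y^j$ as a vector indexed by the columns of $A$, by placing each term in the selected column and zeros elsewhere. All three vectors are then annihilated by the rows $(t,0)$ with $3 \leq t \leq N$. Suppose $k_1 c_{s,1} + k_2 c_{s,2} = 0$. Then
\begin{equation*}
k_1(y^1 - y^0) + k_2(y^2 - y^0)
\end{equation*}
is supported on the three columns of block $s$. It is annihilated by the rows $(s,0)$, $(s+1,0)$, $(s+2,0)$, so it is zero by \eqref{eq:blocks}. Its entry in column $(s,j)$ is $k_j y^j_s$ for $j \in \{1,2\}$, and hence $k_1 = k_2 = 0$.
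\end{proof}

The following lemma is where the shape of a band is used most directly. The vector $v^t$ has two zero terms, and this forces a row move and a nearby column move to generate a solvable group, whatever the entries of $A$ may be.

\begin{lem} \label{lem:commutator}
Suppose that stage $m$ has row moves in block $t$ and column moves in block $s$, where $s \in \{t-2,t-1\}$. Then some commutator of two elements of $S_m$ is a map $x \mapsto x + k\, x_s v^t$ with $k \neq 0$.
\end{lem}

\begin{proof}
The common kernel of $\lambda_{t,1}$ and $\lambda_{t,2}$ is one-dimensional, so it does not contain both $c_{s,1}$ and $c_{s,2}$. Choose $\lambda = \lambda_{t,i}$ and $c = c_{s,j}$ with $\lambda(c) \neq 0$, and put $g = g_{t,i}$ and $h = h_{s,j}$. Since $v^t_s = 0$,
\begin{equation*}
hg(x) = x - \lambda(x)v^t + x_s c \qquad \text{and} \qquad gh(x) = hg(x) - \lambda(c)\, x_s v^t.
\end{equation*}
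The vector $v^t$ is an eigenvector of the invertible map $hg$, with eigenvalue $e = 1 - \lambda(v^t) \neq 0$. Therefore
\begin{equation*}
g^{-1}h^{-1}gh(x) = x - e^{-1}\lambda(c)\, x_s v^t. \qedhere
\end{equation*}
\end{proof}

Define subsets $X_0 \subseteq X_1 \subseteq \cdots \subseteq X_M$ of the projective plane $\PP(V)$ by
\begin{equation*}
X_0 = \{[v^2]\} \qquad \text{and} \qquad X_m = \bigcup_{g \in S_m} gX_{m-1}.
\end{equation*}
Put $\rho_m = \#X_m/p^2$ and $\epsilon = 1/28800$.

\begin{lem} \label{lem:growth}
For $m \in [M]$ we have $\#X_{m-1} \leq (p-1)^2$ and
\begin{equation*}
\rho_m - \rho_{m-1} \geq \epsilon\, \rho_{m-1}(1 - \rho_{m-1}).
\end{equation*}
\end{lem}

\begin{proof}
Write $t = t_m$, $X = X_{m-1}$, and $\Delta = \#X_m - \#X$. By Lemma~\ref{lem:orbit}, $X$ lies in the affine chart $x_{t-1} = 1$, and both affine coordinates $(x_t, x_{t-2})$ are nonzero on $X$. This proves the first claim.

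For a permutation $g$ of $\PP(V)$, let $d(g) = \#(gX \setminus X)$. Then $d(g^{-1}) = d(g)$ and $d(gh) \leq d(g) + d(h)$. Every $g \in S_m$ has $d(g) \leq \Delta$, so every commutator $g$ of two elements of $S_m$ has $d(g) \leq 4\Delta$.

In positions $t-2$, $t-1$, $t$, the vector $v^t$ reads $0,0,1$. The vector $v^{t+1}$ reads $z,0,0$, and $z \neq 0$ because $v^{t+1} \neq 0$. Apply Lemma~\ref{lem:commutator} to the pairs of row and column blocks $(t,t-2)$, $(t+1,t)$, and $(t,t-1)$. The three commutators we obtain preserve $x_{t-1}$, and they act on the chart by sending $(x_t,x_{t-2})$ to
\begin{equation*}
(x_t + \alpha x_{t-2},\, x_{t-2}), \qquad (x_t,\, x_{t-2} + \beta x_t), \qquad (x_t + \gamma,\, x_{t-2})
\end{equation*}
for some nonzero $\alpha$, $\beta$, $\gamma$. Theorem~\ref{thm:shears} now gives $4\Delta \geq \#X(1 - \rho_{m-1})/7200$.
\end{proof}

We are ready for the main theorem, which we state again.

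\begin{thm*}[Theorem~\ref{thm:main}]
Let $b \geq 25$ and let $p$ be a prime. If $\B_{n,b}$ is representable over $\F_p$, then $p > 2^{\,n/(10^6 b)}$.
\end{thm*}

\begin{proof}
The claim is trivial for $n < 10b$, so assume $n \geq 10b$. Lemma~\ref{lem:superregular} provides the matrix $A$. Take $M$ as large as possible subject to $(6M+2)L + 5 \leq n$. Since $7 \leq L \leq b/3$,
\begin{equation*}
M - 1 > \frac{n-5}{6L} - \frac{7}{3} \geq \frac{n}{2b} - \frac{5}{2} \geq \frac{n}{4b}.
\end{equation*}

For $0 \leq m \leq M-1$ we have $0 < \rho_m < 1$, so we can set $\omega_m = \rho_m/(1-\rho_m)$. For $1 \leq m \leq M-1$, Lemma~\ref{lem:growth} and the inequality $\rho_m \geq \rho_{m-1}$ give
\begin{equation} \label{eq:odds}
\frac{\omega_m}{\omega_{m-1}} = 1 + \frac{\rho_m - \rho_{m-1}}{\rho_{m-1}(1-\rho_m)} \geq 1 + \epsilon.
\end{equation}
On the other hand, $\omega_0 > p^{-2}$ and $\omega_{M-1} \leq (p-1)^2/(2p-1) < p$. Thus
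\begin{equation*}
p^3 > (1+\epsilon)^{M-1} \geq 2^{\epsilon n/(4b)},
\end{equation*}
and the theorem follows because $\epsilon/12 > 10^{-6}$.
\end{proof}

\section{Lattice path matroids} \label{sec:lattice-path}

A \emph{lattice path matroid} is the matroid of a generic matrix whose rows are supported on intervals with weakly increasing left and right endpoints. These are again transversal positroids, and they include the Catalan matroid. In this section we show that a version of Theorem~\ref{thm:main} holds for them at almost all primes.

\begin{defn}
$\LL_n$ is the matroid of a generic matrix with rows $0, \ldots, n+1$ and columns $(t,i)$ for $t \in [n]$ and $i \in \{0,1,2\}$, where column $(t,i)$ is supported on rows $t-1$, $t$, $t+1$. The three columns $(t,i)$ form \emph{block $t$}.
\end{defn}

\begin{ex}
$\LL_3$ is the matroid of
\begin{equation*}
\begin{bmatrix}
* & * & * & 0 & 0 & 0 & 0 & 0 & 0\\
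* & * & * & * & * & * & 0 & 0 & 0\\
* & * & * & * & * & * & * & * & *\\
0 & 0 & 0 & * & * & * & * & * & *\\
0 & 0 & 0 & 0 & 0 & 0 & * & * & *
\end{bmatrix}.
\end{equation*}
\end{ex}

A representation of $\LL_n$ supplies two shears but no translation. In place of Theorem~\ref{thm:shears} we use the following deep result.

\begin{thm}[Breuillard--Gamburd {\cite[Theorem 1.1]{breuillard-gamburd}}] \label{thm:bg}
For every $\theta > 0$ there are $c_0 > 0$ and a set of primes $\mathcal{E}_\theta$, with $O(x^\theta)$ members up to $x$, such that the following holds for $p \notin \mathcal{E}_\theta$. If $g$ and $h$ generate $\SL_2(\F_p)$, then averaging over $g^{\pm 1}, h^{\pm 1}$ has no eigenvalue above $1 - c_0$ on the functions of mean zero on $\SL_2(\F_p)$.
\end{thm}

Applying this to the indicator function of a set $X \subseteq \PP^1(\F_p)$, pulled back to the group, shows that $g$ or $h$ moves at least $c_0\,\#X\,(1 - \#X/(p+1))$ points out of $X$.

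\begin{thm} \label{thm:lattice-path}
For every $\theta > 0$ there is $c > 0$ such that if $p \notin \mathcal{E}_\theta$ and $\LL_n$ is representable over $\F_p$, then $p \geq 2^{cn}$.
\end{thm}

\begin{proof}
We may assume $n \geq 6$. View the representation as a configuration of points $\ell_{t,i}$ in a projective space. Block $t$ spans a plane $W_t$. Two consecutive blocks have rank $4$, so $P_t = W_t \cap W_{t+1}$ is a line. Blocks $t-1$ and $t+1$ together have rank $5$, so $P_{t-1}$ and $P_t$ are distinct lines of $W_t$, meeting in a point $e_t$. The point $\ell_{t,i}$ lies on neither line, since it is independent of each neighboring block. Projection from $\ell_{t,i}$ is therefore an isomorphism $\pi_{t,i} : P_{t-1} \to P_t$, and it fixes $e_t$.

Define $X_t \subseteq P_t$ for $2 \leq t \leq n-2$ by $X_2 = \{e_2\}$ and $X_t = \bigcup_i \pi_{t,i}X_{t-1}$. Each point of $X_t$ lies in the span of block $1$ and one point from each of the blocks $3, \ldots, t$. These points together with block $t+2$ are independent in $\LL_n$, as one sees by matching them in order with rows $0, \ldots, t+3$. Since $e_{t+1} \in W_{t+2}$, we conclude that $e_{t+1} \notin X_t$. So the numbers $\rho_t = \#X_t/(p+1)$ are weakly increasing and less than $1$.

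Fix $t$ with $3 \leq t \leq n-3$, and put $\Delta = \#X_{t+1} - \#X_{t-1}$. For $i \in \{1,2\}$ consider the automorphisms
\begin{equation*}
g_i = \pi_{t,i}\,\pi_{t,0}^{-1} \qquad \text{and} \qquad h_i = \pi_{t+1,0}^{-1}\,\pi_{t+1,i}
\end{equation*}
of $P_t$. Each moves at most $\Delta$ points out of $X_t$. For $g_i$ this is because it maps the subset $\pi_{t,0}X_{t-1}$ of $X_t$ into $X_t$. For $h_i$ it is because $X_t$ and $h_iX_t$ both lie in $\pi_{t+1,0}^{-1}X_{t+1}$.

The fixed points of $g_i$ are $e_t$ and the point $y_i$ where the line through $\ell_{t,0}$ and $\ell_{t,i}$ meets $P_t$. Here $y_1 \neq y_2$, since block $t$ is not collinear. Regard $g_1$ and $g_2$ as affine maps of the affine line $P_t \setminus \{e_t\}$. If some $y_i$ equals $e_t$, then $g_i$ is a nontrivial translation. Otherwise $g_1$ and $g_2$ are nontrivial dilations with different centers, and their commutator is a nontrivial translation. In both cases we get a nontrivial unipotent map that fixes $e_t$ and moves at most $4\Delta$ points out of $X_t$. The maps $h_1$ and $h_2$ give such a map fixing $e_{t+1}$ in the same way.

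The points $e_t \in W_{t-1}$ and $e_{t+1} \in W_{t+2}$ are distinct, because blocks $t-1$ and $t+2$ together are independent. In a suitable basis our two maps are thus given by an upper and a lower unitriangular matrix, neither of them the identity. Since $p$ is prime, these generate $\SL_2(\F_p)$. By Theorem~\ref{thm:bg},
\begin{equation*}
\rho_{t+1} - \rho_{t-1} \geq \tfrac{1}{4}c_0\, \rho_t(1-\rho_t) \geq \tfrac{1}{4}c_0\, \rho_{t-1}(1 - \rho_{t+1}).
\end{equation*}
As in \eqref{eq:odds}, the ratio $\rho_t/(1-\rho_t)$ grows by a factor of at least $1 + c_0/4$ every two steps. It always lies between $1/p$ and $p$, so $p^2 \geq (1 + c_0/4)^{\lfloor (n-4)/2 \rfloor}$.
\end{proof}

\begin{rem}
The port of a lattice path matroid at its first element is a hierarchical access structure, and the vector space secret sharing schemes for it correspond to representations of the matroid; see \cite{padro}. So by Theorem~\ref{thm:lattice-path}, some of these structures on $N$ players need shares of $\Omega(N)$ bits in every such scheme over $\F_p$ with $p \notin \mathcal{E}_\theta$. By Lemma~\ref{lem:upper}, $O(N)$ bits always suffice.
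\end{rem}

We close with the two cases left open in the introduction. Over a field that is not prime, the entries used at one stage may all lie in a proper subfield. The set $X_{m-1}$ can then be invariant under $S_m$ without being large, and the proof of Lemma~\ref{lem:growth} breaks down. We expect the conclusion to hold all the same.

\begin{conj}
For each $b \geq 25$ there is $c > 0$ such that every field over which $\B_{n,b}$ is representable has at least $2^{cn}$ elements.
\end{conj}

For a full triangular matrix the recurrences have unbounded order, so there is no space of fixed dimension for the orbit to fill. A different idea seems to be needed there.

\begin{conj}
There is $c > 0$ such that every field over which the Catalan matroid of rank $n$ is representable has at least $2^{cn}$ elements.
\end{conj}

\end{document}
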